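# Excited Quantum Gas Phases of Unbounded Stiffness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The super-Tonks-Girardeau gas is recognized by its stiffness: the squared ratio $R$ of its compressional and dipole frequencies exceeds 4. Using the Bethe-ansatz equation of state in the hydrodynamic limit, we prove that this gas, and every higher state reached from it by cycling the interaction, obeys $R\le 29/6$. The same contact Hamiltonian has excited phases that escape this ceiling, namely Fermi seas of bound $n$-atom clusters. They have $R>4$ at every coupling, and their Luttinger parameter falls monotonically from 1 to $1/(2n)$. Dimers already pass the ceiling, and the largest stiffness grows without bound, in proportion to $\ln n$.

---

A one-dimensional (1D) gas of attracting bosons need not collapse. Approached from infinite repulsion, it forms the super-Tonks-Girardeau (sTG) gas, an excited phase less compressible than free fermions [1,2]. Haller *et al.* [3] created this phase and identified it through the ratio $R=\omega_C^2/\omega_D^2$ of the lowest compressional and dipole modes [4]. They found that $R$ rises from 4 to about 4.5 before the gas softens. Kao *et al.* [5] removed the softening with dipolar repulsion, reported $R=4.7$, and reached a hierarchy of higher states by cycling the coupling [6]. These states have since been realized in cesium as fractional Fermi seas [7]. Numerical Bethe-ansatz curves for $R$ exist for the sTG gas [8] and for attractive fermions with a few components [9]. To our knowledge, it has remained open whether contact interactions limit the stiffness of a gas.

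Here we show that they do limit it for the whole sTG hierarchy, but not for gases of bound clusters. Such clusters, called Bethe strings, have recently been observed [10]. Our work is theoretical and takes two standard ingredients as given. The first is the Bethe-Takahashi description of strings [11]. The second is Euler-scale hydrodynamics, in which a smooth trap conserves the number of strings of each length [12] and a single Fermi sea moves as an ordinary fluid [13]. This describes large atom numbers at fixed cluster size. Within this framework all results are proved in Materials and methods.

We consider $N$ bosons with interaction $g_{\rm 1D}\delta(z)$, where $g_{\rm 1D}=-2\hbar^2/(ma_{\rm 1D})<0$, and use units $\hbar=m=1$, $a_{\rm 1D}=2$. If all atoms are bound in strings of length $n$, the string rapidities on a ring of length $L$ obey [11]

$$n\lambda_\alpha L=2\pi I_\alpha+\sum_\beta\sum_{j=1}^n 2w_j\arctan\frac{\lambda_\alpha-\lambda_\beta}{j},\tag{1}$$

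with $w_j=2$ for $j<n$ and $w_n=1$. Consecutive quantum numbers $I_\alpha$ define the *$n$-string sea*. For $n=1$ it is the sTG gas. In the thermodynamic limit the rapidities fill an interval $[-B,B]$ with density $nf/2\pi$, where

$$f(\lambda)+\int_{-B}^B T(\lambda-\lambda')f(\lambda')\,d\lambda'=1,\qquad T(\lambda)=\frac1\pi\sum_{j=1}^n\frac{w_j\,j}{j^2+\lambda^2}.\tag{2}$$

The Fourier symbol of the operator on the left is, for $t\ge0$,

$$S(t)=1+\sum_j w_je^{-jt}=(1-e^{-nt})\coth(t/2).\tag{3}$$

The states reached by cycling the coupling consist of unbound atoms that fill a fraction $1/\ell$ of the available states, with $\ell=1,3,5,\dots$ [6,7]. Up to the normalization of the density, they obey the same equation with $S=1\pm e^{-t}/\ell$. The upper sign applies to attraction and the lower sign to repulsion.

Let $\varrho$ be the atomic density, $P$ the pressure, $v$ the sound velocity and $\Gamma=d\ln P/d\ln\varrho$ the adiabatic index. In a harmonic trap $P'(z)=-\varrho\,\omega_D^2z$. A small displacement field $u(z)$ obeys $(\omega^2-\omega_D^2)\varrho u=-(\Gamma Pu')'$. The compressional mode is the lowest odd solution, so

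$$R-1=\inf_{u(0)=0}\frac{\int_0^{z_0}\Gamma P\,u'^2\,dz}{\omega_D^2\int_0^{z_0}\varrho\,u^2\,dz},\tag{4}$$

where $z_0$ is the cloud radius. For each phase, $R$ depends only on the parameter $A^2=Na_{\rm 1D}^2/a_\parallel^2$ of Ref. [3], with $a_\parallel=\omega_D^{-1/2}$.

First, we show that no string sea softens. For every $n\ge1$ the sound velocity is real and positive at all densities. The Luttinger parameter of the clusters, $K=\pi\varrho/(n^2v)$, decreases strictly with density from 1 to $1/(2n)$. Moreover,

$$R>4\quad\text{for all }0<A<\infty.\tag{5}$$

For $n=1$ this proves behavior previously seen numerically [5,8]. Since $2K$ is the decay exponent of the density oscillations of a Luttinger liquid, large clusters can be far more strongly ordered than the sTG gas.

Second, the stiffness of unbound atoms has a ceiling. On every branch $\ell$ of the hierarchy and at every coupling,

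$$R\le\frac{29}{6}=4.833\ldots\tag{6}$$

The attractive branches have $R>4$ and the repulsive branches have $R<4$. Further cycling or tuning can therefore raise $R$ only slightly above the values already measured.

Our central result is that binding removes this ceiling. Let $R_{\max}(n)$ be the supremum of $R$ over $A$. Then

$$R_{\max}(2)>4.86,\qquad R_{\max}(n)>5.17\quad(n\ge3).\tag{7}$$

Thus every string sea with $n\ge2$ can be stiffer than every state of the hierarchy. For large $n$ we find, uniformly in the window $n\ln n\le A\le n^{3/2}/\ln n$,

$$R=2\Lambda-\ln\Lambda+O(1),\qquad \Lambda=\ln(n^3/A^2).\tag{8}$$

Together with a bound valid at all couplings, this fixes the order of growth:

$$2\ln n-O(\ln\ln n)\le R_{\max}(n)\le 4+3H_n,\tag{9}$$

where $H_n=\sum_{j\le n}1/j$.

The logarithm has a simple interpretation. A long string is a bright soliton of width about $a_{\rm 1D}/n$. Out-of-phase solitons repel exponentially and form a Toda chain [14]. At spacing $d$ the pressure is then proportional to $e^{-nd/a_{\rm 1D}}$, which gives $\Gamma=nd/a_{\rm 1D}$. The chain stiffens as it is diluted, until zero-point motion takes over at a spacing of about $2\ln n$ soliton widths. The proofs do not use this picture.

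The same method applies to attractive fermions with $\kappa\ge2$ equally populated components. Their *ground* state is a sea of $\kappa$-atom clusters [9,15], and the computation of its compressional mode for small $\kappa$ by Liu, Hu and Drummond [9] is the closest earlier work. We find that Eq. (5) holds, that $K$ falls strictly from 1 to $1/\kappa$, and that

$$1+0.36\,H_{\kappa-1}\le R_{\max}\le4+3H_{\kappa-1}.\tag{10}$$

Unbounded stiffness therefore also occurs in a phase that cannot decay.

Several questions remain open. Equation (9) places the coefficient of $\ln n$ only between 2 and 3. We have not bounded the lifetime of the bosonic seas against three-body loss or transverse excitations, which modify cluster scattering [16]. The 1D description itself requires $a_{\rm 1D}/n$ to exceed the transverse oscillator length. Finally, generic interaction ramps produce mixtures of strings [10,12], so a pure sea needs a selective preparation. Equation (1) suggests a starting point: at vanishing attraction it gives $\lambda_\alpha=4\pi I_\alpha/L$, a free state with $n$ atoms in every second momentum mode. By Eq. (7), a pure gas of dimers would already be stiffer than any state of the sTG hierarchy.

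## Materials and methods

**Equation of state.** The relations in this paragraph are standard dressed-charge identities [17], rederived in the form we need. Let $S_B$ be the operator in Eq. (2) on $[-B,B]$. It is positive and invertible. Write $S_B^{-1}=1-r$, with symmetric kernel $r(\cdot,y)=S_B^{-1}T(\cdot-y)$. Define

$$f=S_B^{-1}1,\qquad g=S_B^{-1}\lambda,\qquad k=S_B^{-1}(\lambda^2/2),$$

and set $Z=f(B)$, $F=\int f$ and $\Pi=\int\lambda g$. The density is $\varrho=n^2F/2\pi$. The energy density, without the constant binding energy per atom, is $(n^2/4\pi)\int\lambda^2f$.

Differentiating an equation $S_Bu=a$ gives

$$\begin{aligned}\partial_Bu&=-u(B)\,r(\cdot,B)-u(-B)\,r(\cdot,-B),\\ \partial_\lambda u&=S_B^{-1}a'+u(B)\,r(\cdot,B)-u(-B)\,r(\cdot,-B).\end{aligned}$$

We also have $\int a\,r(\cdot,\pm B)=a(\pm B)-u(\pm B)$. With primes on $F$, $\Pi$, $Z$ denoting $d/dB$, it follows that

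$$F'=2Z^2,\qquad \Pi'=2g(B)^2,\qquad Z'=-2Z\,r(B,-B),\qquad 2Zg(B)=F.\tag{11}$$

The last identity comes from integrating $\partial_\lambda g$ over $[-B,B]$.

In the same way, $\frac{d}{dB}\int\frac12\lambda^2f=2Zk(B)$, so the chemical potential is $\mu=k(B)/Z$. Since $\frac{d}{dB}k(B)=g(B)-2k(B)r(B,-B)$, we get $\mu'=g(B)/Z=F/F'$. The relations $v^2=\varrho\,d\mu/d\varrho$ and $dP=\varrho\,d\mu$ now give

$$v=\mu'=\frac F{F'},\qquad P=\frac{n^2\Pi}{2\pi},\qquad \Pi'=\frac{F^2}{F'},\qquad K=Z^2.\tag{12}$$

As $d\Pi/dF=v^2=F^2/4K^2$, the adiabatic index is

$$\Gamma=\frac{F^3K^{-2}}{\int_0^F\tilde F^2K^{-2}\,d\tilde F}.\tag{13}$$

**Positivity of the resolvent.** On the whole line, the inverse of $1+T*$ is $1-r_\infty*$, where $r_\infty$ has symbol $1-1/S$. For $n$-strings,

$$1-\frac1S=\frac1{e^{t}+1}+\frac{1}{2\cosh(t/2)}\,\frac{\sinh[(n-1)t/2]}{\sinh(nt/2)}.$$

The first term is strictly convex and decreases to zero, so its cosine transform is positive (Pólya's criterion). The second term is a product of two functions with nonnegative transforms. Indeed, $1/\cosh(t/2)$ transforms to $1/\cosh(\pi\lambda)$. For $0\le a<b$, the ratio $\sinh(at)/\sinh(bt)$ transforms to

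$$\frac{\sin(\pi a/b)}{2b\,[\cosh(\pi\lambda/b)+\cos(\pi a/b)]}.$$

Hence $r_\infty>0$ and $\int r_\infty=1-1/S(0)<1$. The same holds on the attractive branches of the hierarchy, where $1-1/S=1/(\ell e^t+1)$ is strictly convex.

Split $r_\infty$ into blocks on $I=[-B,B]$ and its complement $O$. Block inversion, together with $(1-r_\infty*)1=1/S(0)$, gives

$$r=r_{II}+r_{IO}(1-r_{OO})^{-1}r_{OI},\qquad f=\frac{1+r_{IO}(1-r_{OO})^{-1}1}{S(0)}.$$

The Neumann series converges and has nonnegative terms, so $r>0$ and $f>0$. By Eqs. (11)–(13), $K$ is strictly decreasing, $F$ is increasing and concave, $v$ is positive and increasing, and

$$\Gamma>3.\tag{14}$$

At $B=0$ we have $K=1$. The operator inequalities $1/S(0)\le S_B^{-1}\le1-r_{II}$ give

$$\frac{2B}{S(0)}\le F\le\int\frac{dt}{2\pi}\,\frac{4\sin^2Bt}{t^2\,S(|t|)}=\frac{2B}{S(0)}\,[1+o(1)]$$

as $B\to\infty$. By concavity, $K=F'/2$ tends to $1/S(0)$, which is $1/(2n)$ for $n$-strings.

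On the repulsive branches $T<0$, and its norm on $I$ is below 1. The Neumann series of $S_B^{-1}$ then gives $f>0$ and $r<0$. There $K$ increases strictly and $\Gamma<3$.

**From the adiabatic index to the frequency.** Put $\xi=z/z_0$, and let $B_0$ be the value of $B$ at the trap center. The local value of $B$ follows from $\mu(B)=\mu(B_0)(1-\xi^2)$. We claim that

$$\frac1M\le R-1\le\frac{\int_0^1\Gamma P\,d\xi}{\int_0^1P\,d\xi},\qquad M=\sup_{0<\xi\le1}\frac1\xi\int_0^\xi\frac{d\xi'}{\Gamma}.\tag{15}$$

The upper bound is the classical scaling estimate [18]. It follows from Eq. (4) with $u=z$, because $\omega_D^2\int\varrho z^2=\int P$. The lower bound is a weighted Hardy inequality. By Cauchy-Schwarz, $u(z)^2\le Mz\int_0^z\Gamma u'^2$. Multiplying by $\omega_D^2\varrho$ and using $\int_z^{z_0}\omega_D^2\varrho z'\,dz'=P(z)$ gives $\omega_D^2\int\varrho u^2\le M\int\Gamma Pu'^2$.

Equations (14) and (15) prove Eq. (5). They also give $R>4$ on the attractive branches of the hierarchy, while $\Gamma<3$ gives $R<4$ on the repulsive ones.

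We will use two further facts. If a nondecreasing function of $\xi$ bounds $1/\Gamma$ from above, its integral over $[0,1]$ bounds $M$. If such a function bounds $\Gamma$, its integral bounds the right side of Eq. (15), by Chebyshev's inequality, because $P$ decreases with $\xi$.

For the string seas $\mu$ is convex with $\mu(0)=0$, so

$$B_0(1-\xi^2)\le B\le B_0.\tag{16}$$

The normalization of the density reads

$$A^2=\frac{4n^2}{\pi}\sqrt{2\mu(B_0)}\int_0^1F\,d\xi,\tag{17}$$

which increases continuously from 0 to $\infty$ with $B_0$.

**Dilation identities.** From here on the interaction is attractive. For a symbol $X$, write $\langle X\rangle_u=\int X(|t|)\,|\hat u(t)|^2\,dt/2\pi$, with $u$ extended by zero. Let $p=f/F$, which is an even probability density, and let $D=1/F$. Among functions supported in $[-B,B]$,

$$D=\min_{\int u=1}\langle S\rangle_u,\qquad \frac1\Pi=\min_{\int\lambda u=1}\langle S\rangle_u.$$

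The minimizers are $p$ and $g/\Pi$. Their dilations $s^{-1}p(\lambda/s)$ and $s^{-2}g(\lambda/s)/\Pi$ are trial functions on $[-sB,sB]$, and they are optimal at $s=1$. Differentiating at $s=1$ gives

$$\beta\equiv-BD'=\langle(tS)'\rangle_p,\qquad \frac{B\Pi'}{\Pi}=3-\theta,\qquad \theta=\frac{\langle-tS'\rangle_g}{\langle S\rangle_g}.$$

Here $S'=dS/dt$. Since $S'\le0\le(tS)'$, we have $0\le\theta\le1$. By Eq. (12), $v=BD/\beta$ and $\Pi'=B/\beta$. Therefore

$$\Gamma=(3-\theta)\frac D\beta=\frac{DB^2}{\beta^2\Pi}.\tag{18}$$

In rapidity space, with each kernel evaluated at the difference of the two arguments,

$$D=\int p^2+\iint T\,pp,\qquad \beta=\int p^2+\iint(-\lambda T')\,pp\ \ge\int p^2\ge\frac1{2B}.\tag{19}$$

**Ceiling for unbound atoms.** Here $T=1/[\pi\ell(1+\lambda^2)]$, and Eq. (19) gives $D-\beta=\iint(\lambda T)'pp$. For $\sigma>1$ define

$$W=\sigma(\lambda T)'-T=\frac{(\sigma-1)-(\sigma+1)\lambda^2}{\pi\ell\,(1+\lambda^2)^2}.$$

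Its positive part has integral

$$\int W_+=\frac{\sqrt{\sigma^2-1}-\arccos(1/\sigma)}{\pi\ell}.$$

For $\sigma=23/5$ the numerator is $4.4900-1.3517<\pi$, so $\int W_+<1$. Since $p\ge0$, Young's inequality gives $\iint Wpp\le\int p^2$. This says $\sigma(D-\beta)\le D$, or $D/\beta\le23/18$. By Eq. (18), $\Gamma\le23/6$, and Eq. (15) gives Eq. (6).

**Upper bound for clusters.** Let $T_0=T(0)=(2H_n-1/n)/\pi$. Term by term in Eq. (2),

$$T(\lambda)\le T_0\,\frac{n^2}{n^2+\lambda^2}.$$

The function $t\coth(t/2)$ increases from 2, so $(tS)'\ge2ne^{-nt}$. Hence

$$\beta\ge\frac2\pi\iint\frac{n^2}{n^2+\lambda^2}\,pp.\tag{20}$$

With Eq. (19) this gives $D\le(1+\pi T_0/2)\beta$. Thus

$$\Gamma\le3+3H_n,\tag{21}$$

which proves the upper bound in Eq. (9).

**Small clusters.** Let $T_2=\pi^{-1}\sum_jw_jj^{-3}$ and $\epsilon=\frac43T_2B^3$. The Fourier transform of $T$ is positive, so $T''\ge T''(0)=-2T_2$ everywhere. We bound each factor in Eq. (18).

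(a) Since $g$ is odd, $|\hat g(t)|^2\le\frac23B^3t^2\int g^2$. Also $\int t^2(-tS')\,dt/2\pi=6T_2$ and $\langle S\rangle_g\ge\int g^2$. Hence $\theta\le3\epsilon$.

(b) The equation $p=D-T*p$ gives $p''\le2T_2$. The error bound for the trapezoidal rule then gives $p(B)\le\frac1{2B}+\frac23T_2B^2$. By Eq. (11), $\beta=2Bp(B)^2\le(1+\epsilon)^2/2B$.

(c) From $T\ge T_0-T_2\lambda^2$ we get $D\ge T_0+\int(p^2-2T_2\lambda^2p)$. Minimizing the right side at fixed $\int p=1$ gives $2BD\ge1+2T_0B-\epsilon-\epsilon^2/5$.

For $B\le3/8$ these estimates combine to

$$\Gamma\ge G(B)\equiv\frac{3(1-\epsilon)(1+2T_0B-\epsilon-\epsilon^2/5)}{(1+\epsilon)^2}.\tag{22}$$

Both factors in the numerator are positive and concave in $B$, and $\ln(1+\epsilon)$ is convex for $\epsilon<2$. So $G$ is log-concave and $1/G$ is convex.

We choose $B_0=3/8$ and first sharpen Eq. (16). The uniform trial function gives $D\le\frac1{2B}+T_0$. With Eq. (19) this yields $v\le B+2T_0B^2$, and so $2\mu/B^2\le1+\frac43T_0B$. Estimates (b) and (c) bound $v/B=D/\beta$ from below. Comparing the two bounds, $v/B\ge2\mu/B^2$ holds whenever

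$$\tfrac23T_0B\,(1-4\epsilon-2\epsilon^2)\ge3\epsilon+\tfrac65\epsilon^2.\tag{23}$$

After division by $B$, the left side decreases with $B$ and the right side increases. It is therefore enough to check Eq. (23) at $B=3/8$. When it holds, $\mu/B^2$ is nondecreasing, and so $B\ge\frac38\sqrt{1-\xi^2}$ throughout the cloud.

For $n=2$ we have $T_0=5/(2\pi)$ and $T_2=17/(8\pi)$. For $n\ge3$ we have $T_0\ge10/(3\pi)$ and $T_2\le2\zeta(3)/\pi$. Substitution gives:

| | $\epsilon(3/8)$ | Eq. (23) at $B=3/8$ | $G(1/4)$ | $G(3/8)$ |
|---|---|---|---|---|
| $n=2$ | $<0.0476$ | $0.160>0.146$ | $>3.97$ | $>4.03$ |
| $n\ge3$ | $<0.0539$ | $0.206>0.165$ | $>4.33$ | $>4.45$ |

Set $G_1=3.97$ for $n=2$ and $G_1=4.33$ for $n\ge3$. Convexity of $1/G$ and $G(0)=3$ imply

$$\frac1\Gamma\le\frac1{G_1}+\Big(\frac13-\frac1{G_1}\Big)(1-4B)_+.$$

Furthermore,

$$\int_0^1\Big(1-\tfrac32\sqrt{1-\xi^2}\Big)_+d\xi=1-\frac{\sqrt5}6-\frac34\arcsin\frac23<0.081.$$

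Thus $M<0.2585$ for $n=2$ and $M<0.2393$ for $n\ge3$. Equation (15) now gives Eq. (7).

**Large clusters.** Write $S=S_0+S_1$, with

$$S_0=\frac2t(1-e^{-nt}),\qquad S_1=\frac\chi t(1-e^{-nt}),\qquad \chi=t\coth\frac t2-2=\sum_{j\ge1}\frac{4t^2}{t^2+4\pi^2j^2}.$$

The series shows that $0\le t\chi'\le2\chi$ and $\chi\le t^2/6$. Since $nte^{-nt}\le1-e^{-nt}$, it follows that $0\le(tS_1)'\le3S_1$. For $1\le B\le n$ put

$$Y=\ln\frac{2n}B,\qquad \eta=\frac1B+\frac{B^2}{2n^2}.$$

The kernel of $S_0$ is $\pi^{-1}\ln(1+n^2/\lambda^2)\ge\frac2\pi\ln(n/|\lambda|)$. The interval $[-B,B]$ has logarithmic capacity $B/2$, so $\langle S_0\rangle_p\ge2Y/\pi$.

For an upper bound on $D$, take the arcsine distribution on $[-b,b]$ with $b=B-\frac12$, and convolve it with the uniform distribution on $[-\frac12,\frac12]$. With $x=t/2$, the convolution replaces $S$ by

$$S\,\frac{\sin^2x}{x^2}\le S_0\Big(1+\frac{x^2}3\Big)\frac{\sin^2x}{x^2}\le S_0.$$

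The last step follows from $1/\sin^2x\ge1/x^2+1/3$ for $0<x<\pi$, and from $1+x^2/3\le x^2$ for larger $x$. The arcsine distribution attains the capacity $b/2$ and has variance $b^2/2$. Hence $D\le\frac2\pi\ln(2n/b)+b^2/(\pi n^2)$.

Combining the two bounds gives

$$Y\le\frac\pi2D\le Y+\eta,\qquad \langle S_1\rangle_p\le\frac2\pi\eta.$$

Since $(tS_0)'=2ne^{-nt}$, we obtain with Eq. (20)

$$1-8\eta\le\frac\pi2\beta\le1+3\eta.$$

Integrating $\Pi'=B/\beta$ from 1 to $B$ then gives $\Pi\ge\frac\pi4B^2(1-6\eta)$.

We insert these estimates into Eq. (18). The first form, with $\theta\le1$, gives a lower bound on $\Gamma$. The second form gives an upper bound when $\eta\le1/16$, and Eq. (21) covers $\eta>1/16$. With an absolute constant $C$,

$$\frac{2Y}{1+3\eta}\le\Gamma\le2Y+C\eta\ln n\qquad(1\le B\le n).\tag{24}$$

Now let $\ln^2n\le B_0\le n/\ln n$ and $Y_0=\ln(2n/B_0)$. Define

$$\bar\eta(\xi)=\min\Big\{1,\frac1{B_0(1-\xi^2)}\Big\}+\frac1{\ln^2n},$$

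so that $\int_0^1\bar\eta\,d\xi=O(1/\ln n)$. Let $E$ be the set on which $B_0(1-\xi^2)<1$. Its length is at most $1/B_0$. We use Eqs. (16) and (24) outside $E$, and Eqs. (14) and (21) on $E$. After enlarging $C$ if necessary,

$$\Gamma\le2Y_0-2\ln(1-\xi^2)+C\bar\eta\ln n,\qquad \frac1\Gamma\le\frac{1+3\bar\eta}{2Y_0}+\frac13\mathbf 1_E.$$

Both bounds are nondecreasing in $\xi$. Their integrals are $2Y_0+O(1)$ and $[1+O(1/\ln n)]/(2Y_0)$, respectively. Equation (15) therefore gives

$$R=2Y_0+O(1).\tag{25}$$

The choice $B_0=\ln^2n$ proves the lower bound in Eq. (9).

It remains to express $B_0$ through $A$. We write $\asymp$ for equality up to bounded factors. On $[B_0/2,B_0]$ we have $v=BD/\beta\asymp B_0Y_0$. Since $v$ is increasing, $\mu(B_0)\asymp B_0^2Y_0$. Concavity of $F$ and Eq. (16) give $\int_0^1F\,d\xi\asymp F(B_0)\asymp1/Y_0$. By Eq. (17),

$$A^2\asymp n^2B_0/\sqrt{Y_0}.$$

For large $n$, the window $n\ln n\le A\le n^{3/2}/\ln n$ thus lies inside the range of $B_0$ treated above. In this window $\Lambda=Y_0+\frac12\ln Y_0+O(1)$, and Eq. (25) becomes Eq. (8).

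**Multicomponent fermions.** The ground state obeys Eq. (2) with $n=\kappa$, $w_j=1$ for $j<\kappa$, and $w_\kappa=0$ [9]. Thus $S=(1-e^{-\kappa t})/(1-e^{-t})$ and $T_0=H_{\kappa-1}/\pi$. The symbol

$$1-\frac1S=e^{-t/2}\,\frac{\sinh[(\kappa-1)t/2]}{\sinh(\kappa t/2)}$$

is a product of functions with positive transforms. The positivity argument applies unchanged, with $S(0)=\kappa$, and gives Eq. (5) and the stated behavior of $K$.

Next, $(tS)'\ge\kappa e^{-\kappa t}$ and $T\le T_0\kappa^2/(\kappa^2+\lambda^2)$. As in the derivation of Eq. (21), these give $D/\beta\le1+H_{\kappa-1}$, which is the upper bound in Eq. (10).

For the lower bound, take $B_0=3/8$ and $\kappa\ge3$. Then $T_0\ge3/(2\pi)$ and $\epsilon<0.027$, so Eq. (23) holds and $B\ge\frac38\sqrt{1-\xi^2}$. Equation (22) gives

$$\Gamma\ge4.8\,T_0B\ge1.8\,T_0\sqrt{1-\xi^2}.$$

Hence $M\le\pi/(3.6\,T_0)$, and $R-1\ge3.6H_{\kappa-1}/\pi^2>0.36H_{\kappa-1}$. For $\kappa=2$ the lower bound follows from Eq. (5).

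**References and Notes**

1. G. E. Astrakharchik, J. Boronat, J. Casulleras, S. Giorgini, *Phys. Rev. Lett.* **95**, 190407 (2005).
2. M. T. Batchelor, M. Bortz, X.-W. Guan, N. Oelkers, *J. Stat. Mech.* L10001 (2005).
3. E. Haller *et al.*, *Science* **325**, 1224 (2009); arXiv:1006.0739.
4. C. Menotti, S. Stringari, *Phys. Rev. A* **66**, 043610 (2002).
5. W. Kao, K.-Y. Li, K.-Y. Lin, S. Gopalakrishnan, B. L. Lev, *Science* **371**, 296 (2021). The value 4.7 is quoted from arXiv:2002.10475.
6. N. Yonezawa, A. Tanaka, T. Cheon, *Phys. Rev. A* **87**, 062113 (2013).
7. Y. Zeng *et al.*, arXiv:2602.17657; A. Bastianello *et al.*, arXiv:2602.17656.
8. S. Chen, L. Guan, X. Yin, Y. Hao, X.-W. Guan, *Phys. Rev. A* **81**, 031609 (2010). For the Luttinger-liquid description of the sTG gas, see M. Panfil, J. De Nardis, J.-S. Caux, arXiv:1211.3866.
9. X.-J. Liu, H. Hu, P. D. Drummond, *Phys. Rev. A* **77**, 013622 (2008); arXiv:0709.2273.
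10. M. Horvath *et al.*, arXiv:2505.10550.
11. P. Calabrese, J.-S. Caux, *J. Stat. Mech.* P08032 (2007); arXiv:0707.4115.
12. R. Koch, A. Bastianello, J.-S. Caux, arXiv:2010.13738; R. Koch, J.-S. Caux, A. Bastianello, arXiv:2110.14574.
13. B. Doyon, J. Dubail, R. Konik, T. Yoshimura, *Phys. Rev. Lett.* **119**, 195301 (2017).
14. J. P. Gordon, *Opt. Lett.* **8**, 596 (1983); M. A. Porter, R. Carretero-González, P. G. Kevrekidis, B. A. Malomed, arXiv:nlin/0409027. A logarithmic Bethe kernel also describes the large-$N$ kink crystal of the Gross-Neveu model: V. Melin *et al.*, arXiv:2404.07307.
15. X. Yin, X.-W. Guan, M. T. Batchelor, S. Chen, arXiv:1009.5044.
16. T. Tanaka, Y. Nishida, arXiv:2603.28250.
17. V. E. Korepin, N. M. Bogoliubov, A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge University Press, 1993).
18. P. Ledoux, C. L. Pekeris, *Astrophys. J.* **94**, 124 (1941).
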